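\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\parskip \medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\Exp}[2]{\mathbb{E}_{#1}\!\left[#2\right]}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tstar}{t^{*}_{\mathrm{hit}}}
\newcommand{\Mgood}{M^{\mathrm{good}}}
\newcommand{\Mbad}{M^{\mathrm{bad}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{\bf A short proof that random walks collide\\ before getting trapped}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Run three independent stationary copies $X,Y,Z$ of a finite, irreducible,
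reversible and transitive Markov chain in continuous time, at speeds
$\lambda_X,\lambda_Y,\lambda_Z$. Addario-Berry, Oliveira, Peres and Sousi
showed that the probability that the first collision is between $X$ and $Y$
has a positive lower bound depending only on the speeds, provided that one of
$X,Y$ moves. We give a short, self-contained proof that this probability is at
least $\frac14(\lambda_X+\lambda_Y)/(\lambda_X+\lambda_Y+\lambda_Z)$. This
improves the constant in their theorem from $1/4752$ to the optimal value
$1/4$. The proof consists of optional stopping and a bound on the mean time of
the first collision, which comes from the positivity of the Dirichlet form.
\newline
MSC 2020 \emph{subject classifications.} Primary 60J27; secondary 60J10.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two random walks $X$ and $Y$ try to find each other on a finite graph, while a
third walk $Z$ acts as a moving trap. How likely are they to meet before one of
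them is caught? When the three walks have the same law, symmetry essentially
answers the question. When their speeds differ, it is not clear that the
probability stays bounded away from zero as the graph varies. Addario-Berry,
Oliveira, Peres and Sousi~\cite{AOPS} proved that it does for transitive graphs,
and showed by an example that it need not in general. The purpose of this note
is to give a simpler proof of their lower bound.

Throughout, $P$ is an irreducible transition matrix on a finite set $\Omega$
with $|\Omega|\geq 2$, reversible with respect to its stationary
distribution~$\pi$. A chain of \emph{speed} $\lambda\geq 0$ is a
right-continuous Markov chain with generator $\lambda(P-I)$. Under $\mathbb{P}$,
the chains $X,Y,Z$ are independent, have speeds $\lambda_X,\lambda_Y,\lambda_Z$,
and each starts from~$\pi$. We assume that $\lambda_X+\lambda_Y>0$ and put
\[
\Lambda:=\lambda_X+\lambda_Y+\lambda_Z.
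\]
In the notation of~\cite{AOPS}, let
\[
\Mgood:=\inf\{t\geq 0:\,X_t=Y_t\},\qquad
\Mbad:=\inf\{t\geq 0:\,Z_t\in\{X_t,Y_t\}\},
\]
so that $S:=\Mgood\wedge\Mbad$ is the time of the first collision. Finally, let
$\tau_y$ be the hitting time of $y$ by a chain of speed~$1$, and set
\[
\thit:=\max_{x,y\in\Omega}\Exp{x}{\tau_y},\qquad
\tstar:=\max_{y\in\Omega}\Exp{\pi}{\tau_y}.
\]

\subsection{Main results}

Our results concern the following class of chains.

\begin{definition}
We call $P$ \emph{transitive} if any state can be mapped to any other by a
permutation $\varphi$ of $\Omega$ satisfying $P(\varphi(x),\varphi(y))=P(x,y)$
for all $x,y$. Such permutations are called \emph{automorphisms}.
\end{definition}

\begin{theorem}\label{thm:main}
If $P$ is transitive, then
\[
\pr{\Mgood<\Mbad}\;\geq\;\frac{\tstar}{2\thit}\cdot\frac{\lambda_X+\lambda_Y}{\Lambda}
\;\geq\;\frac14\cdot\frac{\lambda_X+\lambda_Y}{\lambda_X+\lambda_Y+\lambda_Z}.
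\]
\end{theorem}

The main theorem of~\cite{AOPS} (Theorem~1.3 there) states that, for
$\lambda_X=1$, $\lambda_Y\leq 1$ and any $\lambda_Z\geq 0$,
\begin{equation}\label{eq:AOPS}
\pr{\Mgood<\Mbad}\geq
\frac{c}{\left(\sqrt{1+\lambda_Z}+\sqrt{\lambda_Y+\lambda_Z}\right)^2}
\end{equation}
with a universal constant $c>0$; the proof there gives $c=1/4752$. In this
setting $\lambda_X+\lambda_Y\geq 1$, and the denominator in~\eqref{eq:AOPS} is
at least $1+\lambda_Y+2\lambda_Z\geq\Lambda$. Hence Theorem~\ref{thm:main}
implies~\eqref{eq:AOPS} with $c=1/4$. It also contains the bound $1/4$ for
$\lambda_X=\lambda_Y=1$ and $\lambda_Z=0$, which is proved separately
in~\cite[Theorem~1.2]{AOPS}. In Section~\ref{sec:sharpness} we check that
$c=1/4$ is best possible.

We deduce Theorem~\ref{thm:main} from an estimate for the time of the first
collision.

\begin{theorem}\label{thm:first}
If $P$ is transitive, then $\displaystyle\E{S}\leq\frac{\tstar}{2\Lambda}$.
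\end{theorem}

To interpret this, recall that two stationary walks whose speeds add up to
$\lambda$ have mean meeting time $\tstar/\lambda$ in the transitive case. If the
three meeting times were independent exponential variables, their minimum would
have mean exactly $\tstar/(2\Lambda)$. For walks of equal speed,
Oliveira~\cite{Oliveira} showed that this prediction is approximately correct
when the chain mixes fast. Theorem~\ref{thm:first} says that it is an upper
bound for all speeds, with no assumption on mixing.

We end the introduction by comparing our argument with earlier ones. The use of
mean hitting times as potentials for meeting times goes back to
Aldous~\cite{Aldous} and to Coppersmith, Tetali and Winkler~\cite{CTW}; see
also~\cite[Chapters~3 and~14]{AldFill}. The function $G$ to which we apply
optional stopping is taken from~\cite[Section~2]{AOPS}, where it settles the
case of a motionless trap. Section~3 of that paper observes that the direct
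extension to a moving trap gives nothing once $2\lambda_Z\geq\lambda_X+\lambda_Y$.
The proof of~\eqref{eq:AOPS} there takes another route, through a bound on
hitting times of moving targets, small-time estimates for hitting times, an
identity in law between meeting and hitting times, and an occupation time
formula.

We need none of these four tools. When the trap moves, $G$ has a constant
drift, whose total cost is $2\lambda_Z\E{S}$, and Theorem~\ref{thm:first} is
strong enough to pay for it at every speed. The proof of that theorem is an
instance of the classical variational method for mean hitting
times~\cite[Chapter~3]{AldFill}. What is new is its use here, with the sum of
the three pairwise mean hitting times as the test function.

\section{Towards the lower bound}\label{sec:towards}

This section records some standard facts, with proofs. From now on $P$ is
transitive.

\subsection{Hitting times for one chain}

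Write $Q:=I-P$, and let $\langle\cdot,\cdot\rangle$ be the inner product of
$L^2(\pi)$. By reversibility,
\begin{equation}\label{eq:dirichlet}
\langle u,Qw\rangle=\frac12\sum_{x,y}\pi(x)P(x,y)\,(u(x)-u(y))\,(w(x)-w(y)),
\end{equation}
so $Q$ is self-adjoint and positive semidefinite. Define
\[
f(x,y)=f_y(x):=\Exp{x}{\tau_y}\qquad\text{and}\qquad
\delta(x,y):=\frac{\mathbf{1}(x=y)}{\pi(y)}.
\]

\begin{lemma}\label{lem:facts}
For all $x,y\in\Omega$:
\begin{enumerate}
\item[\rm (a)] $\sum_{z}\pi(z)f(z,y)=\tstar$;
\item[\rm (b)] $Qf_y(x)=1-\delta(x,y)$;
\item[\rm (c)] $f(x,y)=f(y,x)\leq 2\tstar$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
Automorphisms preserve $\pi$ and $f$, so the sum in~(a) is the same for
every~$y$. For $x\neq y$, part~(b) follows by conditioning on the first step.
The value at $x=y$ is then forced by $\sum_x\pi(x)Qf_y(x)=0$.

Together, (a) and~(b) give $\langle f_x,Qf_y\rangle=\tstar-f(y,x)$. The left
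side is symmetric in $x$ and $y$, and therefore so is~$f$. Moreover,
\[
0\leq\langle f_x+f_y,\,Q(f_x+f_y)\rangle=4\tstar-2f(x,y).\qedhere
\]
\end{proof}

\subsection{The product chain}

The triple $V_t:=(X_t,Y_t,Z_t)$ is a Markov chain on $\Omega^3$ with generator
$-\cQ$, where
\[
\cQ:=\lambda_XQ_1+\lambda_YQ_2+\lambda_ZQ_3
\]
and $Q_i$ denotes $Q$ acting on the $i$-th coordinate. The time $S$ is the
hitting time by $V$ of
\[
D:=\{(x,y,z):\,x=y\text{ or }x=z\text{ or }y=z\}.
\]
Since $P$ is irreducible and $\lambda_X+\lambda_Y>0$, the set $D$ is accessible
from every state of the finite set $\Omega^3$. Thus $S$ has finite mean from
every starting state.

Define three functions on $\Omega^3$ by
\[
F_{XY}(x,y,z):=f(x,y),\quad F_{XZ}(x,y,z):=f(x,z),\quad F_{YZ}(x,y,z):=f(y,z).
\]
By Lemma~\ref{lem:facts}(a), each has mean $\tstar$ when evaluated at~$V_0$.
Because $f$ is symmetric, Lemma~\ref{lem:facts}(b) applies in both of its
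arguments, and so
\begin{equation}\label{eq:drift}
\cQ F_{XY}(x,y,z)=(\lambda_X+\lambda_Y)\,(1-\delta(x,y)),
\end{equation}
with the corresponding formulas for $F_{XZ}$ and $F_{YZ}$. Outside $D$, all
three $\delta$ terms vanish.

\section{The lower bound for all speeds}\label{sec:lower}

We first derive Theorem~\ref{thm:main} from Theorem~\ref{thm:first}, which is
proved in Section~\ref{sec:first}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $G:=F_{XZ}+F_{YZ}-F_{XY}$. Then $\E{G(V_0)}=\tstar$, and
\eqref{eq:drift} shows that outside~$D$
\[
\cQ G=(\lambda_X+\lambda_Z)+(\lambda_Y+\lambda_Z)-(\lambda_X+\lambda_Y)=2\lambda_Z.
\]
Hence $G(V_{t\wedge S})+2\lambda_Z\,(t\wedge S)$ is a martingale. As $G$ is
bounded and $\E{S}<\infty$, optional stopping applies, and with
Theorem~\ref{thm:first} it gives
\[
\E{G(V_S)}=\tstar-2\lambda_Z\,\E{S}\geq\tstar\left(1-\frac{\lambda_Z}{\Lambda}\right)
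=\tstar\cdot\frac{\lambda_X+\lambda_Y}{\Lambda}.
\]
Now $G(x,y,z)=f(x,z)+f(y,z)-f(x,y)$ is always at most $2\thit$, and it is zero
when $z\in\{x,y\}$, by the symmetry of~$f$. In particular $G(V_S)=0$ on the
event $\{\Mbad\leq\Mgood\}$. Therefore
\[
\E{G(V_S)}\leq 2\thit\,\pr{\Mgood<\Mbad}.
\]
The last two displays give the first inequality of the theorem. The second
holds because $0<\thit\leq 2\tstar$, by Lemma~\ref{lem:facts}(c).
\end{proof}

\subsection{The time of the first collision}\label{sec:first}

For functions $u,w$ on $\Omega^3$, let
\[
\cE(u,w):=\E{u(V_0)\,\cQ w(V_0)}
\]
be the Dirichlet form of~$V$. Applying~\eqref{eq:dirichlet} in each coordinate
shows that $\cE$ is symmetric and positive semidefinite. This remains true if
some of the speeds are zero.

\begin{proof}[\bf Proof of Theorem~\ref{thm:first}]
We compare the two functions
\[
h(v):=\E{S\mid V_0=v}\qquad\text{and}\qquad R:=F_{XY}+F_{XZ}+F_{YZ}.
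\]
On $D$ we have $h=0$. Outside $D$ we have $\cQ h=1$, by conditioning on the
first step, and $\cQ R=2\Lambda$, by~\eqref{eq:drift}. Consequently
\begin{equation}\label{eq:h}
\cE(h,h)=\E{S}\qquad\text{and}\qquad\cE(h,R)=2\Lambda\,\E{S}.
\end{equation}
Next, \eqref{eq:drift} and Lemma~\ref{lem:facts}(a) give
\begin{align*}
\cE(R,F_{XY})&=(\lambda_X+\lambda_Y)\,
\bigl(\E{R(X_0,Y_0,Z_0)}-\E{R(X_0,X_0,Z_0)}\bigr)\\
&=(\lambda_X+\lambda_Y)\,(3\tstar-2\tstar),
\end{align*}
where we used $R(x,x,z)=2f(x,z)$. Adding the same identity for the other two
pairs, we obtain
\begin{equation}\label{eq:R}
\cE(R,R)=2\Lambda\,\tstar.
\end{equation}
By~\eqref{eq:h} and~\eqref{eq:R},
\[
0\leq\cE(R-2\Lambda h,\,R-2\Lambda h)=2\Lambda\,\tstar-4\Lambda^2\,\E{S},
\]
which is the desired bound.
\end{proof}

\begin{remark}
Transitivity was used only for Lemma~\ref{lem:facts}(a). Both theorems therefore
hold for every irreducible reversible chain in which $\Exp{\pi}{\tau_y}$ does not
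depend on~$y$. Our argument does not settle the conjecture of~\cite{AOPS} that
$\pr{\Mgood\leq\Mbad}\geq 1/3$ for all such chains, with this last condition
dropped, when $\lambda_X=\lambda_Y=1$ and $\lambda_Z=0$.
\end{remark}

\section{Sharpness of the bounds}\label{sec:sharpness}

As in~\cite{AOPS}, we test the bounds on simple random walk on the complete
graph with $n\geq 2$ vertices. Here $\thit=n-1$ and $\tstar=(n-1)^2/n$. With
probability $(n-1)/n^2$ we have $X_0=Y_0\neq Z_0$, and with probability
$(n-1)(n-2)/n^2$ the three starting points are distinct. As long as the walks
occupy distinct vertices, $X$ and $Y$ collide at rate
$(\lambda_X+\lambda_Y)/(n-1)$, and the total rate of collisions is
$2\Lambda/(n-1)$. It follows that
\[
\pr{\Mgood<\Mbad}=\frac{n-1}{n^2}
\left(1+(n-2)\,\frac{\lambda_X+\lambda_Y}{2\Lambda}\right),
\qquad
\E{S}=\frac{n-2}{n}\cdot\frac{\tstar}{2\Lambda}.
\]

For $n=2$ the probability equals $1/4$. So both inequalities in
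Theorem~\ref{thm:main} are equalities when $\lambda_Z=0$, and the choice
$\lambda_Y=\lambda_Z=0$ shows that~\eqref{eq:AOPS} fails for every $c>1/4$.

As $n\to\infty$, the probability tends to $(\lambda_X+\lambda_Y)/(2\Lambda)$ and
$\tstar/\thit\to 1$. Thus, for every choice of speeds, Theorem~\ref{thm:first}
and the first inequality of Theorem~\ref{thm:main} are asymptotically attained,
and the uniform bound $(\lambda_X+\lambda_Y)/(4\Lambda)$ is within a factor
of~$2$ of the best possible.

\begin{thebibliography}{9}

\bibitem{AOPS}
Louigi Addario-Berry, Roberto~I. Oliveira, Yuval Peres, and Perla Sousi.
\newblock Random walks colliding before getting trapped.
\newblock {\em Electron. J. Probab.}, 21, 2016.
\newblock Numbering refers to arXiv:1506.07845.

\bibitem{Aldous}
David~J. Aldous.
\newblock Meeting times for independent Markov chains.
\newblock {\em Stochastic Process. Appl.}, 38(2):185--193, 1991.

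\bibitem{AldFill}
David Aldous and James~Allen Fill.
\newblock {\em Reversible Markov Chains and Random Walks on Graphs}.
\newblock Unfinished monograph, 2002, recompiled 2014.
\newblock \url{https://www.stat.berkeley.edu/~aldous/RWG/book.pdf}.

\bibitem{CTW}
Don Coppersmith, Prasad Tetali, and Peter Winkler.
\newblock Collisions among random walks on a graph.
\newblock {\em SIAM J. Discrete Math.}, 6(3):363--374, 1993.

\bibitem{Oliveira}
Roberto~Imbuzeiro Oliveira.
\newblock Mean field conditions for coalescing random walks.
\newblock {\em Ann. Probab.}, 41(5):3420--3461, 2013.

\end{thebibliography}

\end{document}
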